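\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\newcommand{\WFN}{\mathrm{WFN}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Cohen reals and the weak Freese--Nation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $ZFC$ that the weak Freese--Nation property of $\mathcal P(\omega)$ implies $\cov(\M)=2^{\aleph_0}$. We also show that this property has no $\Pi^1_1$ characterization, which answers a problem of Fuchino, Geschke, Shelah and Soukup.
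\end{abstract}
\maketitle

\section{Introduction}

Let $\WFN$ be the statement that $\mathcal P(\omega)$ has the weak Freese--Nation property\footnote{That is, each $x\subseteq\omega$ can be assigned a countable set $f(x)\subseteq\mathcal P(\omega)$ so that whenever $x\subseteq y$, some $z\in f(x)\cap f(y)$ satisfies $x\subseteq z\subseteq y$.}. It holds after adding $\aleph_2$ Cohen reals to a model of $CH$ \cite{FKS}, and Fuchino, Geschke and Soukup \cite{FGS} proposed it as an axiom for the combinatorics of Cohen models. They showed that it makes $\non(\M)$ equal to $\aleph_1$ and $\cov(\M)$ large, where $\M$ is the meager ideal. To reach $\cov(\M)=\cc$, their argument needs a covering hypothesis, which is available when $\cc<\aleph_\omega$ or $0^\sharp$ does not exist; see also \cite[\S522]{Fr}. We remove this hypothesis. The new step is that a Luzin set of size $\mu$ yields a Cohen real over any collection of fewer than $\cf([\mu]^{\le\omega})$ meager sets.

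Certain objects refute $\WFN$, for example $\subseteq^*$-increasing $\omega_2$-chains \cite{FKS} and $\aleph_2$-Luzin gaps \cite{FS}. Fuchino, Geschke, Shelah and Soukup observed that the absence of these two does not imply $\WFN$, and asked for a combinatorial ($\Pi^1_1$) characterization of it \cite[Problem 3]{FGSS}. We show that there is none: $\WFN$ can fail in an inner model of a Cohen model which has the same cardinals and the same $\omega_1$-sequences of ordinals.

\section{Luzin sets and the covering number: a general bound}

A Luzin set is an uncountable set of reals which meets every meager set in a countable set. We write $\cf([\mu]^{\le\omega})$ for the least size of a family of countable subsets of $\mu$ which is cofinal under inclusion.

\begin{theorem}\label{bound}
Suppose there is a Luzin set of size $\mu$. Then
\[
\cf([\mu]^{\le\omega})\le\cov(\M).
\]
\end{theorem}

\begin{remark}
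$(a)$ The inequality $\mu\le\cov(\M)$ is immediate. If $\cf(\mu)=\omega$, then $\mu^+\le\cov(\M)$, by Miller's theorem that $\cov(\M)$ has uncountable cofinality \cite{Mi}. Theorem \ref{bound} says more when $\cf([\mu]^{\le\omega})$ exceeds these values. The bound is attained when $\mu$ Cohen reals are added to a model of $CH$, since there $\cc=\cf([\mu]^{\le\omega})$.

$(b)$ The proof assembles one real from pieces of countably many generic reals. This is a known device. For instance, Gitik and Golshani \cite[Theorem 2.1]{GG} use it to obtain, from $\kappa$ Cohen reals, more than $\kappa$ Cohen reals over an inner model.
\end{remark}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $L\subseteq\omega^\omega$ be a Luzin set of size $\mu$.\footnote{Each of $2^\omega$ and $\mathbb R$ becomes homeomorphic to $\omega^\omega$ after a countable set is removed. So the choice of space affects neither $\cov(\M)$ nor the possible sizes of Luzin sets.} By a theorem of Bartoszy\'nski (\cite{Ba}, or \cite[Theorem 2.4.1]{BJ}), there is $\mathcal G\subseteq\omega^\omega$ of size $\cov(\M)$ such that for every $h\in\omega^\omega$, some $g\in\mathcal G$ agrees with $h$ at only finitely many places.

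Partition $\omega$ into infinite sets $A_k$, $k<\omega$. For $g\in\mathcal G$ let
\[
E_g=\bigcup_{k<\omega}\bigl\{c\in\omega^\omega:\ \{n\in A_k: c(n)=g(n)\}\text{ is finite}\bigr\}.
\]
Each $E_g$ is meager, so $L\cap E_g$ is countable. We check that these sets are cofinal in $[L]^{\le\omega}$.

Given $\{c_k:k<\omega\}\subseteq L$, define $h$ by $h(n)=c_k(n)$ for $n\in A_k$. Choose $g\in\mathcal G$ which agrees with $h$ only finitely often. For every $k$, the function $c_k$ then agrees with $g$ only finitely often on $A_k$. Hence $\{c_k:k<\omega\}\subseteq L\cap E_g$.
\end{proof}

One cannot strengthen the conclusion to the existence of a larger Luzin set.

\begin{theorem}\label{nolarger}
Suppose $MA_{\aleph_1}$ and $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ hold.\footnote{This is consistent relative to large cardinals. Chang's conjecture for $\aleph_\omega$ is consistent by \cite{LMS}. It survives c.c.c.\ forcing, because the possible values of new Skolem functions can be listed by countably many ground model functions.} Then after adding $\aleph_\omega$ Cohen reals there is a Luzin set of size $\aleph_\omega$, but none of size $\aleph_{\omega+1}$.
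\end{theorem}

\begin{proof}
Let $G$ be the generic sequence of Cohen reals. Its terms form a Luzin set.

Let $\langle\dot x_\alpha:\alpha<\aleph_{\omega+1}\rangle\in V$ be a sequence of nice names for reals $x_\alpha$ which are distinct in $V[G]$. Choose $e:\aleph_{\omega+1}\times\omega\to\aleph_\omega$ in $V$ so that $\dot x_\alpha$ uses only the coordinates $e(\alpha,n)$, $n<\omega$. By Chang's conjecture there is in $V$ a set $N\subseteq\aleph_{\omega+1}$ of size $\aleph_1$, containing $\omega$ and closed under $e$, such that $s=N\cap\aleph_\omega$ is countable.

The set $X=\{x_\alpha:\alpha\in N\}$ belongs to $V[G\res s]$, which is an extension of $V$ by one Cohen real. By Roitman's theorem \cite{Ro}, such an extension of a model of $MA_{\aleph_1}$ satisfies $MA_{\aleph_1}(\sigma\text{-centered})$. So $X$ is meager there, and it stays meager in $V[G]$. Thus $\{x_\alpha:\alpha<\aleph_{\omega+1}\}$ is not a Luzin set.
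\end{proof}

\section{Removing the covering hypothesis}

\begin{theorem}\label{main}
Suppose $\WFN$ holds. Then:

$(a)$ $\cov(\M)=\cc$,

$(b)$ there is a Luzin set of size $\cc$,

$(c)$ if $\chi>2^{\cc}$ is regular and $M\prec H(\chi)$ does not contain every real, then there is a Cohen real over $M$.\footnote{That is, a real which lies in no closed nowhere dense set belonging to $M$. Nothing is assumed about the size of $M$ or about its countable subsets.}
\end{theorem}

\begin{remark}
Lemmas \ref{luzin} and \ref{covering} below are known; see \cite{FGS} and \cite[\S522]{Fr}. We include proofs to keep the argument complete. What is new is that, by Theorem \ref{bound}, the first of them always supplies the hypothesis of the second.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\lambda=\cov(\M)$, and let $\K$ be the family of closed subsets of $2^\omega$. Fix a map $f$ witnessing $\WFN$ for the subsets of $2^{<\omega}$. For $C\in\K$ and $A\subseteq 2^{<\omega}$ put
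\[
t(C)=\{x\res n:x\in C,\ n<\omega\},\qquad [A]=\{x\in2^\omega:\forall n\ (x\res n\in A)\},
\]
and let $F(C)=\{[A]:A\in f(t(C))\}$. This is a countable subset of $\K$. Writing $F(x)$ for $F(\{x\})$, we have:
\[
(*)\qquad\text{if } x\in C\in\K,\text{ then } x\in T\subseteq C\text{ for some } T\in F(x)\cap F(C).
\]
In particular $\{x\}\in F(x)$.

\begin{lemma}\label{luzin}
There is a Luzin set of size $\lambda$.
\end{lemma}

\begin{proof}
By recursion on $\alpha<\lambda$ choose $c_\alpha\in2^\omega$ outside every nowhere dense member of $\bigcup_{\beta<\alpha}F(c_\beta)$. This is possible because that family has size less than $\lambda$. The $c_\alpha$ are distinct, as $\{c_\beta\}\in F(c_\beta)$.

Let $C\in\K$ be nowhere dense. Whenever $c_\alpha\in C$, use $(*)$ to choose $T_\alpha\in F(c_\alpha)\cap F(C)$ with $c_\alpha\in T_\alpha\subseteq C$. If $\beta<\alpha$ are two such indices, then $c_\alpha\notin T_\beta$, so $T_\alpha\ne T_\beta$. Since $F(C)$ is countable, $C$ contains only countably many $c_\alpha$.
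\end{proof}

\begin{lemma}\label{covering}
If $\cf([\lambda]^{\le\omega})\le\lambda$, then $\lambda=\cc$.
\end{lemma}

\begin{proof}
We need a topological fact.

\begin{claim}
For every countable $\mathcal A\subseteq\K$ there is a continuous map $\Phi_{\mathcal A}:2^\omega\to\mathbb R$ such that $\Phi_{\mathcal A}[T]$ has nonempty interior for every uncountable $T\in\mathcal A$.
\end{claim}

\begin{proof}
We may assume that $\mathcal A$ has uncountable members. List them as $T_n$, $n<\omega$, allowing repetitions. Fix an atomless Borel probability measure $\nu$ on $2^\omega$ with $\nu(T_n)>0$ for all $n$. Starting from $\Phi_{-1}=0$, we choose $\nu$-null Cantor sets $Q_n\subseteq T_n$ and continuous maps $\Phi_n:2^\omega\to\mathbb R$ such that
\begin{enumerate}
\item $\|\Phi_n-\Phi_{n-1}\|_\infty\le2^{-n}$,
\item $\Phi_n$ and $\Phi_{n-1}$ agree on $\bigcup_{k<n}Q_k$,
\item $\Phi_n[Q_n]$ is a nondegenerate interval.
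\end{enumerate}
At step $n$, the Borel set $T_n\setminus\bigcup_{k<n}Q_k$ has positive measure. It therefore contains uncountably many disjoint Cantor sets, one of which is null. Shrink that one to a Cantor set $Q_n$ such that $\Phi_{n-1}[Q_n]$ lies in a closed interval $J$ of length $2^{-n}$.

Let $\psi:Q_n\to J$ be a continuous surjection. By Tietze's theorem there is a continuous $\rho:2^\omega\to[-2^{-n},2^{-n}]$ which equals $\psi-\Phi_{n-1}$ on $Q_n$ and vanishes on $\bigcup_{k<n}Q_k$. Put $\Phi_n=\Phi_{n-1}+\rho$.

The uniform limit of the $\Phi_n$ agrees with $\Phi_n$ on $Q_n$, so it serves as $\Phi_{\mathcal A}$.
\end{proof}

Fix a cover $\mathcal D$ of $\mathbb R$ by $\lambda$ closed nowhere dense sets. By the hypothesis of the lemma, we can build an increasing sequence $\langle\K_i:i<\omega_1\rangle$ of subsets of $\K$ and cofinal families $\mathcal S_i\subseteq[\K_i]^{\le\omega}$, all of size at most $\lambda$, so that
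\[
F(\Phi_{\mathcal A}^{-1}[D])\subseteq\K_{i+1}\quad\text{for all }\mathcal A\in\mathcal S_i\text{ and }D\in\mathcal D.
\]
Let $\K^*=\bigcup_{i<\omega_1}\K_i$. Then $|\K^*|\le\lambda$.

Take any $x\in2^\omega$. The set $F(x)\cap\K^*$ is countable, so it is contained in some $\mathcal A\in\mathcal S_i$, for some $i<\omega_1$. Choose $D\in\mathcal D$ with $\Phi_{\mathcal A}(x)\in D$, and let $C=\Phi_{\mathcal A}^{-1}[D]$. By $(*)$ there is $T\in F(x)\cap F(C)$ with $x\in T\subseteq C$. Now $T\in F(x)\cap\K_{i+1}\subseteq\mathcal A$, while $\Phi_{\mathcal A}[T]\subseteq D$ has empty interior. Hence $T$ is countable.

We have shown that the countable members of $\K^*$ cover $2^\omega$. Therefore $\cc\le\lambda$.
\end{proof}

By Lemma \ref{luzin} and Theorem \ref{bound},
\[
\cf([\lambda]^{\le\omega})\le\cov(\M)=\lambda.
\]
So Lemma \ref{covering} gives $(a)$, and then Lemma \ref{luzin} gives $(b)$.

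For $(c)$, use $(b)$ and elementarity to find in $M$ a Luzin set $L\subseteq2^\omega$ and a bijection $b:2^\omega\to L$. Take $x\in2^\omega\setminus M$. Then $b(x)\in L\setminus M$. If $C\in M$ is closed and nowhere dense, then $L\cap C$ is a countable element of $M$, hence a subset of $M$. So $b(x)\notin C$.
\end{proof}

A Luzin set has a nonmeager subset of size $\aleph_1$, so we obtain the following in $ZFC$.

\begin{corollary}
$\WFN$ implies $\non(\M)=\aleph_1$ and $\cov(\M)=\cc$. Consequently it determines every entry of Cicho\'n's diagram in terms of $\cc$, and it implies Martin's axiom for countable posets.
\end{corollary}

\section{Failure inside a Cohen model}

We now show that $\WFN$ is not decided by the reals and the cardinals of a model.

\begin{theorem}\label{pair}
Suppose $W$ satisfies $GCH$ and $\square_\mu$ for every singular $\mu$ of cofinality $\omega$.\footnote{For example $W=L$. The squares are not needed if $\lambda<\aleph_\omega$.} Let $\lambda\ge\aleph_2$ be a cardinal of uncountable cofinality. Then $W$ has cofinality preserving generic extensions $V\subseteq V_1$ such that:

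$(a)$ $V$ and $V_1$ have the same $\omega_1$-sequences of ordinals, and $\cc=\lambda$ in both,

$(b)$ $\WFN$ fails in $V$,

$(c)$ $V_1$ is obtained by adding $\lambda$ Cohen reals to a model of $CH$, and $\WFN$ holds in $V_1$.
\end{theorem}

\begin{remark}
The obstruction to $\WFN$ used for $(b)$ is the ladder ordering of \cite[Proposition 2.1]{FGSS}. We embed it into $\mathcal P(\omega)/\mathrm{fin}$ by finite conditions of the kind introduced by Hechler \cite{He}. The closest earlier result known to us is that of Fuchino and Geschke \cite{FG}, who showed that the principle $SEP$ of Juh\'asz and Kunen, which has many of the consequences of $\WFN$, does not imply it. The point here is that $(a)$ and $(c)$ hold together with $(b)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{pair}]
Work in $W$. Split $\{\alpha<\omega_2:\cf(\alpha)=\omega_1\}$ into two stationary sets, and let $S$ be one of them. For $\alpha\in S$ fix a cofinal set $C_\alpha\subseteq\alpha$ of order type $\omega_1$ which consists of successor ordinals. Write $\xi\prec\alpha$ if $\alpha\in S$ and $\xi\in C_\alpha$, and in this case call $\xi$ and $\alpha$ neighbours.

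The poset $\PP$ consists of the triples $p=\langle a_p,n_p,h_p\rangle$ with $a_p\subseteq\lambda$ finite, $n_p<\omega$ and $h_p:a_p\times n_p\to2$. We let $q\le p$ ($q$ extends $p$) if
\begin{enumerate}
\item $a_q\supseteq a_p$, $n_q\ge n_p$ and $h_q\supseteq h_p$,
\item $h_q(\xi,k)\le h_q(\alpha,k)$ whenever $\xi\prec\alpha$ are in $a_p$ and $n_p\le k<n_q$.
\end{enumerate}

\begin{notation}
$(a)$ For $A\subseteq\lambda$ let $\PP_A=\{p\in\PP:a_p\subseteq A\}$, and let $p\res A=\langle a_p\cap A,\ n_p,\ h_p\res((a_p\cap A)\times n_p)\rangle$.

$(b)$ Let $d(v)=1$ for $v\in S$ and $d(v)=0$ for $v\in\lambda\setminus S$.

$(c)$ Suppose $q\in\PP_A$ and $q\le p\res A$. Then $q*p$ is the condition $\langle a_q\cup a_p,n_q,h\rangle$, where $h$ extends $h_q\cup h_p$ and $h(v,k)=d(v)$ at all remaining places.
\end{notation}

\begin{lemma}\label{basic}
$(a)$ $\PP$ is c.c.c., in $W$ and in every generic extension of $W$.

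$(b)$ If $A\subseteq B\subseteq\lambda$, then $\PP_A$ is a complete suborder of $\PP_B$. For a $\PP_A$-generic filter $G_A$, the quotient is $\{p\in\PP_B:p\res A\in G_A\}$.
\end{lemma}

\begin{proof}
$(a)$ If $n_p=n_q$ and $h_p\cup h_q$ is a function, then $\langle a_p\cup a_q,n_p,h_p\cup h_q\rangle$ extends both $p$ and $q$. Now apply the $\Delta$-system lemma.

$(b)$ Restriction to $A$ is order preserving, is the identity on $\PP_A$, and satisfies $p\le p\res A$. So it is enough to see that $q*p$ extends both $q$ and $p$ whenever $q\in\PP_A$ and $q\le p\res A$. For $q$ this is clear. For $p$, consider an inequality required by $(2)$. If $\xi,\alpha\in A$, it holds because $q\le p\res A$. Otherwise its left side is $d(\xi)=0$ or its right side is $d(\alpha)=1$.
\end{proof}

Let $\QQ$ be the poset of closed bounded subsets of $\omega_2$ disjoint from $S$, ordered by end extension. The set $\omega_2\setminus S$ contains all ordinals below $\omega_2$ of cofinality $\omega$ and stationarily many of cofinality $\omega_1$. Hence it is fat, that is, its intersection with any club contains a closed set of order type $\omega_1+1$. Under $CH$, shooting a club through a fat subset of $\omega_2$ in this way adds no $\omega_1$-sequences of ordinals \cite{AS}. Since $|\QQ|=\aleph_2$, it follows that $\QQ$ preserves cofinalities.

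Let $G\times H$ be $\PP\times\QQ$-generic over $W$, and put
\[
V=W[G],\qquad V_1=W[G][H]=W[H][G].
\]
By Lemma \ref{basic}$(a)$, both models have the cofinalities of $W$. An $\omega_1$-sequence of ordinals in $V_1$ has a $\PP$-name in $W[H]$ given by $\aleph_1$ countable antichains labelled with ordinals. Such a name belongs to $W$, so the sequence belongs to $V$.

For $v<\lambda$ let $x_v=\{k:\exists p\in G\ (h_p(v,k)=1)\}$. Density arguments give the following.\footnote{For (ii), extend a condition $p$ with $\xi,\beta\in a_p$ by one new column, with value $1$ at $\xi$ and at the members of $S\setminus\{\beta\}$, and value $0$ elsewhere. For (iii), add a constant column.}
\begin{enumerate}
\item[(i)] If $\xi\prec\alpha$, then $x_\xi\subseteq^*x_\alpha$.
\item[(ii)] If $\beta\in S$ and $\xi\notin S\cup C_\beta$, then $x_\xi\setminus x_\beta$ is infinite.
\item[(iii)] For every finite $a\subseteq\lambda$, infinitely many $k$ belong to all the sets $x_v$, $v\in a$, and infinitely many belong to none of them.
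\end{enumerate}

\begin{lemma}\label{fails}
$\WFN$ fails in $V$.
\end{lemma}

\begin{proof}
Suppose $f$ witnesses $\WFN$ in $V$, and let $f^*(x)=\bigcup_{n<\omega}f(x\setminus n)$. For $y\subseteq\omega$ let $\beta(y)$ be the least $\beta\in S$ with $y\subseteq x_\beta$, if there is one. The set $S$ is still stationary in $V$. So there is $\alpha\in S$ such that $\beta(y)<\alpha$ whenever $\xi<\alpha$, $y\in f^*(x_\xi)$ and $\beta(y)$ is defined.

By (i), for every $\xi\in C_\alpha$ there is $y_\xi\in f^*(x_\xi)\cap f(x_\alpha)$ with $x_\xi\subseteq^*y_\xi\subseteq x_\alpha$. As $f(x_\alpha)$ is countable, a single $y$ equals $y_\xi$ for cofinally many $\xi\in C_\alpha$. Then $\beta=\beta(y)$ is defined and is less than $\alpha$. Choose $\xi\in C_\alpha$ above $\beta$ with $y_\xi=y$. We get $x_\xi\subseteq^*y\subseteq x_\beta$, contrary to (ii).
\end{proof}

\begin{lemma}\label{cohen}
In $W[H]$, the poset $\PP$ is equivalent to the forcing which adds $\lambda$ Cohen reals.
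\end{lemma}

\begin{proof}
Work in $W[H]$.

\begin{claim}
There is a well-ordering of $\lambda$ in which every element has only countably many earlier neighbours.
\end{claim}

\begin{proof}
The set $E=\{0\}\cup\bigcup H$ is a club in $\omega_2$ disjoint from $S$. It divides $\omega_2$ into blocks $[\gamma,\gamma')$, where $\gamma<\gamma'$ are consecutive points of $E$. Well-order each block in type at most $\omega_1$, and keep the blocks in their natural order. Put the points of $[\omega_2,\lambda)$, which have no neighbours, at the end.

Let $v\in[\gamma,\gamma')$. It has countably many predecessors in its own block. If it has a neighbour below $\gamma$, then $v\in S$, and all such neighbours lie in $C_v\cap\gamma$. In that case $\gamma<v$, because $\gamma\notin S$, so $C_v\cap\gamma$ is countable.
\end{proof}

Let $\langle v_i:i<\eta\rangle$ list $\lambda$ in such an order, and put $A_i=\{v_j:j<i\}$ for $i\le\eta$. By Lemma \ref{basic}$(b)$, the posets $\PP_{A_i}$ form a chain of complete suborders. The first is trivial, the last is $\PP$, and unions are taken at limit stages.

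\begin{claim}
For every $i<\eta$, the quotient of $\PP_{A_{i+1}}$ by $\PP_{A_i}$ is forced to be equivalent to Cohen forcing.
\end{claim}

\begin{proof}
Write $A=A_i$ and $v=v_i$. Let $G_A$ be $\PP_A$-generic, and let
\[
R=\{p\in\PP_{A\cup\{v\}}:p\res A\in G_A\}.
\]
Let $B$ consist of $v$ and its neighbours in $A$. The map $p\mapsto p\res B$ is order preserving and sends $R$ onto the countable poset $R\cap\PP_B$.

We check that it preserves incompatibility. Suppose $p,q\in R$, and $r\in R\cap\PP_B$ extends $p\res B$ and $q\res B$. Choose $t\in G_A$ below $p\res A$, $q\res A$ and $r\res A$, and put $u=t*r$. Then $u\res A=t$, so $u\in R$. Moreover $u\le t\le p\res A$ and $u\le r\le p\res B$. Every pair of neighbours in $A\cup\{v\}$ lies inside $A$ or inside $B$, so $u\le p$. In the same way $u\le q$. Thus $R$ is equivalent to a countable poset.

It remains to see that $R$ is atomless. Let $p\in R$. We may assume $v\in a_p$. By the density argument for (iii), there are $t\in G_A$ below $p\res A$ and $k\in[n_p,n_t)$ such that $h_t(w,k)=1-d(v)$ for all $w\in a_p\setminus\{v\}$. The condition $t*p$ has value $d(v)$ at $(v,k)$. Changing this one value makes column $k$ constant on $a_p$, so the result is again an extension of $p$ in $R$. These two extensions are incompatible.
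\end{proof}

It follows by induction on $i$ that $\PP_{A_i}$ is equivalent to the finite support iteration of Cohen forcing of length $i$.\footnote{One builds an increasing sequence of isomorphisms between the Boolean completions. The last claim handles successor steps. At a limit step, the union of the earlier completions is dense on both sides.} Since $|\eta|=\lambda$, this proves the lemma.
\end{proof}

The model $W[H]$ has the same cardinals and countable sets of ordinals as $W$. So it satisfies $CH$ and $\lambda^{\aleph_0}=\lambda$, and for every singular $\mu$ of cofinality $\omega$ it satisfies $\square_\mu$ and $\mu^{\aleph_0}=\mu^+$. Fuchino and Soukup \cite[Theorem 15]{FS} proved that $\WFN$ holds after adding any number of Cohen reals to such a model. For $\lambda<\aleph_\omega$ this is already \cite[Proposition 5.5]{FKS}.

Hence Lemma \ref{cohen} gives $(c)$, and shows that $\cc=\lambda$ in $V_1$. As $V$ has the same reals and cardinals, $(a)$ holds. Clause $(b)$ is Lemma \ref{fails}.
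\end{proof}

By a $\Pi^1_1$ statement we mean one of the form
\[
\text{for every }X\subseteq H(\omega_2),\quad\langle H(\omega_2),\in,X\rangle\models\varphi,
\]
where $\varphi$ is first order.\footnote{Problem 3 of \cite{FGSS} does not specify a structure. Our reading includes every universal second order statement about $\langle\mathcal P(\omega),\subseteq\rangle$ or about $\langle H(\omega_1),\in\rangle$. It also includes the nonexistence of $\omega_2$-chains and of $\aleph_2$-Luzin gaps, the examples that precede the problem there.} We can now solve \cite[Problem 3]{FGSS}.

\begin{corollary}
Let $V\subseteq V_1$ be as in Theorem \ref{pair}. Every $\Pi^1_1$ statement, with parameters from $H(\omega_2)$, which holds in the Cohen model $V_1$ also holds in $V$, where $\WFN$ fails. Hence, if $ZFC$ is consistent, no $\Pi^1_1$ statement is provably equivalent to $\WFN$, even under the additional assumption $\cc=\aleph_2$.
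\end{corollary}

\begin{proof}
By Theorem \ref{pair}$(a)$, the two models have the same $H(\omega_2)$. So a set $X\in V$ which refutes a $\Pi^1_1$ statement in $V$ refutes it in $V_1$ as well. For the last sentence take $W=L$ and $\lambda=\aleph_2$. A $\Pi^1_1$ statement equivalent to $\WFN$ would hold in $V_1$ and fail in $V$, which we have just ruled out.
\end{proof}

\end{document}
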